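\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Erg}{\mathcal{E}}
\newcommand{\gambles}{\mathcal{L}}
\newcommand{\lpr}{{\underline{P}}}
\newcommand{\upr}{{\overline{P}}}
\newcommand{\alpr}{{\underline{Q}}}
\newcommand{\lnex}{{\underline{E}}}
\newcommand{\unex}{{\overline{E}}}
\newcommand{\cnex}{\underline{E}^{\sigma}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lVert#1\rVert_{\T}}
\newcommand{\set}[2]{\left\{#1\colon#2\right\}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
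\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Models of symmetry that survive updating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the theory of imprecise probabilities, beliefs of symmetry are represented by strongly invariant coherent lower previsions. On an infinite space such a model may incur a sure loss as soon as it is updated: it need not be fully conglomerable. De Cooman and Miranda asked why this happens, and whether strong invariance can be weakened so as to prevent it. We determine, for every monoid of transformations of every measurable space, whether there is a strongly invariant and fully conglomerable lower prevision, and we give a formula for the most conservative one.

If invariance is imposed on all gambles, such a model exists exactly when the symmetry is, in a precise sense, finite. If it is imposed on Borel gambles only, and the monoid is countable and aperiodic, such a model exists exactly when there is a countably additive invariant probability, and we describe all these models in terms of ergodic measures. This rests on a duality theorem, which also provides a counterpart of Nadkarni's theorem on the existence of invariant measures for non-invertible maps and for Markov kernels. As an application, we extend de Finetti's representation for exchangeable lower previsions to all Borel gambles on an infinite sequence.
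\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Our topic is what becomes of beliefs of symmetry once something is observed. \citet{cooman2007} separate two ideas that a precise probability cannot tell apart. A belief model is \emph{weakly invariant} if it is itself symmetrical. It is \emph{strongly invariant} if it expresses that the phenomenon is symmetrical, by making the subject indifferent between any gamble and its transforms. For permutations of a finite set, they describe the strongly invariant models completely. On infinite sets, something can go badly wrong.

Here is an example, of a type that goes back to \citet{finetti1930}. I have written down a positive integer, and your beliefs about it are strongly invariant under the shift $n\mapsto n+1$. You must then give probability $1/d$ to every arithmetic progression with difference $d$, and probability zero to every single number. Let $A=\{a_0,a_1,\dots\}$ be the set of numbers that are not multiples of $100$, and let $B_n$ consist of $a_n$ and all odd multiples of $100\cdot2^n$. The sets $B_n$ form a partition, and each has positive probability. Your probability for $A$ is $0.99$, but your probability for $A$ conditional on any $B_n$ is zero. So you will pay me 98 cents for a ticket worth one euro if $A$ occurs. I then tell you which $B_n$ contains my number, and whatever I say, you will sell the ticket back to me for one cent.

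The requirement that rules out such behaviour is \emph{full conglomerability} \citep[Sections~6.8 and~6.9]{walley1991}. De Cooman and Miranda note, following Walley, that no strongly shift-invariant model satisfies it. Their paper ends by asking why updating leads to a sure loss here, and whether some weaker form of strong invariance escapes this and related difficulties. We intend to answer both questions.

For precise models, much is known. A finitely additive probability that takes infinitely many values is fully conglomerable only if it is countably additive \citep{schervish1984}. But the imprecise case cannot be reduced to the precise one, because a fully conglomerable lower prevision need not be dominated by any countably additive probability; see \citet{miranda2017} for a study of the relations between these notions, and Example~\ref{ex:sharp} below. Nor do we know of a general formula for the least committal conglomerable extension of an assessment. Even for a single partition, the natural iterative procedure may fail to terminate \citep{miranda2012,miranda2015}.

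We shall see that assessments of symmetry behave much better. Call a monoid of transformations \emph{aperiodic} if strong invariance alone allows us to cut the space into finitely many events of arbitrarily small upper probability. Our central result, Theorem~\ref{theo:alternative}, states that there are just three possibilities. If the monoid is not aperiodic, the smallest strongly invariant model is already fully conglomerable. If it is aperiodic, we take the familiar formula for this smallest model and replace its finite sums by series with bounded total stakes. Either the result is the smallest strongly invariant and fully conglomerable model, or it is infinite. In the last case, \emph{all} strongly invariant models can be exploited as in the example above, using one and the same event and partition.

Which case obtains depends on the gambles to which the indifference applies. If it applies to all gambles, a fully conglomerable model exists if and only if there is a number $N$ such that any finitely many of the transformations permute some non-empty set of at most $N$ points (Theorem~\ref{theo:all}). So the behaviour of the shift is the rule. If it applies to Borel gambles only, then for countable monoids, and for monoids of continuous maps, our formula yields precisely the lower envelope of the \emph{countably additive} invariant probabilities (Theorem~\ref{theo:duality}). For aperiodic monoids of this kind, countable additivity therefore emerges from symmetry and updating, without any assumption of precision.

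The paper is laid out as follows. Section~\ref{sec:models} fixes the terminology. In Section~\ref{sec:countable} we introduce the formula just mentioned, and prove that it has a strong continuity property. Section~\ref{sec:conglomerability} connects it with conglomerability. We deal with invariance on all gambles in Section~\ref{sec:all}, and with the weakened notion in Section~\ref{sec:borel}, where we also prove a representation theorem. Section~\ref{sec:examples} applies the results to uniform distributions and to exchangeability, and Section~\ref{sec:conclusions} says what remains to be done.

Besides the work already mentioned, we draw on the classical theory of invariant measures. Comparing sets by cutting them into countably many pieces is an idea of \citet{hopf1932}, and its algebra was developed by \citet{tarski1949}. \citet{nadkarni1990} proved that a Borel automorphism has an invariant probability measure unless the space can be compressed in this way. \citet{becker1996} treat group actions, and \citet{chen2021} treats decompositions of functions. For groups, Theorem~\ref{theo:duality} is close to these results. Their proofs move pieces of the space back and forth, however, and our transformations need not be invertible, or even countable-to-one. We should also mention \citet{pruss2021}, who characterises the existence of invariant full conditional probabilities. That problem concerns conditioning on one event at a time, and does not involve conglomerability.

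\section{Imprecise probability models, updating and symmetry}\label{sec:models}
\subsection{Coherent lower previsions}
Let $\X$ be a non-empty set, provided with a $\sigma$-field $\A$ whose elements we call \emph{events}. A \emph{gamble} is a bounded measurable real function on $\X$. The gambles form a Banach space $\gambles$ under the supremum norm $\norm{\cdot}$. We write $I_A$ for the indicator of $A$, and $f^+$ and $f^-$ for the positive and negative parts of $f$. Limits and infinite sums of gambles are point-wise. The setting of \citet{cooman2007} is the one where $\A$ contains all subsets of $\X$.

A \emph{coherent lower prevision} is a real functional $\lpr$ on $\gambles$ that is super-additive, non-negatively homogeneous, and satisfies $\lpr(f)\geq\inf f$. The number $\lpr(f)$ is a subject's supremum buying price for $f$, and $\upr(f):=-\lpr(-f)$ is her infimum selling price. We abbreviate $\lpr(I_A)$ to $\lpr(A)$. A linear coherent lower prevision is a \emph{coherent prevision}. Every coherent lower prevision is the lower envelope of the weak*-compact set of coherent previsions that dominate it \citep[Chapter~3]{walley1991}.

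\subsection{Conglomerability}
We call a series of gambles $\sum_nh_n$ \emph{bounded} if the function $\sum_n\abs{h_n}$ is bounded, so that there is a limit to the total amount at stake.

\begin{definition}\label{def:conglomerable}
A coherent lower prevision $\lpr$ is called
\begin{enumerate}[(C1)]
\item \emph{fully conglomerable} if $\lpr(\sum_nfI_{B_n})\geq0$ for every gamble $f$ and every sequence of pairwise disjoint events $B_n$ such that $\lpr(B_n)>0$ and $\lpr(fI_{B_n})\geq0$ for all $n$;
\item \emph{countably closed} if $\lpr(\sum_nh_n)\geq0$ for every bounded series such that $\lpr(h_n)\geq0$ for all $n$;
\item \emph{continuous from above} if $\lpr(f_n)\to\lpr(f)$ whenever gambles $f_n$ decrease to a gamble $f$.
\end{enumerate}
\end{definition}

Condition (C1) is Walley's. In his theory it is necessary and sufficient for $\lpr$ to admit, for each partition, a conditional lower prevision that is coherent with it \citep[Section~6.8]{walley1991}. We shall mostly use the following consequence of (C1):
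\begin{equation}\label{eq:fc}
\lpr\Big(\sum_nh_n\Big)\geq0\quad
\parbox{0.58\textwidth}{for every bounded series whose terms have pairwise disjoint supports and satisfy $\lpr(h_n)>0$.}\tag{FC}
\end{equation}
Indeed, $\lpr(h_n)>0$ forces the support $\{h_n\neq0\}$ to have positive lower probability.

Clearly (C2) implies (C1). Moreover, (C3) implies (C2), because the gambles $\sum_{n\leq N}h_n+\sum_{n>N}h_n^+$ have non-negative lower prevision and decrease to $\sum_nh_n$.

\subsection{Strong invariance}
Let $\T$ be a monoid of measurable transformations of $\X$, and put $T^tf:=f\circ T$. The finite sums of gambles $f-T^tf$, with $f\in\gambles$ and $T\in\T$, form a linear space $\V$. A coherent lower prevision $\lpr$ is \emph{strongly invariant} if $\lpr(k)\geq0$ for all $k$ in $\V$, and \emph{weakly invariant} if $\lpr(T^tf)\geq\lpr(f)$ for all $f$ and $T$.

Let $\M_\T$ be the weak*-compact set of invariant coherent previsions, that is, those that vanish on $\V$. By the Hahn--Banach theorem,
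\begin{equation}\label{eq:natex}
\lnex_\T(f):=\inf_{P\in\M_\T}P(f)=\sup_{k\in\V}\inf(f-k),
\end{equation}
and $\lpr$ is strongly invariant if and only if it dominates $\lnex_\T$; see \citet[Section~3.5]{walley1991} and \citet[Section~4.2]{cooman2007}. We write $\unex_\T$ for the conjugate functional. Each $k$ in Eq.~\eqref{eq:natex} involves only finitely many transformations, so $\lnex_\T$ is the supremum of $\lnex_\Su$ over the finitely generated submonoids $\Su$ of $\T$.

If $\M_\T$ is empty then $\lnex_\T=+\infty$, and already some finitely generated submonoid has no invariant coherent prevision. Our theorems are trivially true in that case, with $\inf\emptyset=+\infty$. In the lemmas and proofs we therefore assume that $\M_\T$ is non-empty.

Two pieces of notation will be used throughout:
\begin{equation*}
f\lesssim g\ \Leftrightarrow\ \lnex_\T(g-f)\geq0
\qquad\text{and}\qquad
\tnorm{f}:=\inf_{k\in\V}\norm{f-k}.
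\end{equation*}
So $f\lesssim g$ means that $P(f)\leq P(g)$ for all $P$ in $\M_\T$. Observe that $\tnorm{f-g}\leq\epsilon$ implies $g-\epsilon\lesssim f\lesssim g+\epsilon$.

\section{The countable natural extension}\label{sec:countable}
The functional $\lnex_\T$ is rarely continuous from above. The following is an obvious attempt to correct this.

\begin{definition}[Countable natural extension]
For any gamble $f$, let
\begin{equation}\label{eq:cnex}
\cnex_\T(f):=\sup\set{\inf_n\lnex_\T(f_n)}{f_n\in\gambles\text{ and }f_n\downarrow f}.
\end{equation}
\end{definition}

One would expect to have to repeat such a correction, perhaps transfinitely often. The aim of this section is to show that once is enough.

\subsection{Fitting one gamble under another}
If symmetry makes $b$ at least as valuable as $a$, then some \emph{part} of $b$ is worth almost exactly as much as $a$.\footnote{The first paragraph of the proof is the classical argument that invariant measures form a lattice; see \citet{phelps2001}.}

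\begin{lemma}\label{lem:fit}
\begin{enumerate}[1.]
\item $\tnorm{f}=\max_{P\in\M_\T}\abs{P(f)}$ for all gambles $f$.
\item Let $a$ and $b$ be non-negative gambles with $a\lesssim b$, and let $\epsilon>0$. Then there is a gamble $u$ with $0\leq u\leq b$ and $\tnorm{u-a}<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a bounded linear functional on $\gambles$ that vanishes on $\V$. Its positive part is the positive linear functional given by $\Lambda^+(g)=\sup_{0\leq u\leq g}\Lambda(u)$ for $g\geq0$. For such $g$,
\begin{equation*}
\Lambda^+(T^tg)\geq\sup_{0\leq u\leq g}\Lambda(T^tu)=\Lambda^+(g),
\end{equation*}
and the same inequality for $\norm{g}-g$ shows that equality holds. So $\Lambda^+$ and $\Lambda^-:=\Lambda^+-\Lambda$ are non-negative multiples of elements of $\M_\T$.

By the Hahn--Banach theorem, some such $\Lambda$ of norm at most one has $\Lambda(f)=\tnorm{f}$. Its norm is $\Lambda^+(1)+\Lambda^-(1)$, so $\tnorm{f}\leq\max_{P\in\M_\T}\abs{P(f)}$. The converse inequality is obvious.

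If the second statement fails, then $a$ lies outside the closure of the convex set $\set{u+k}{0\leq u\leq b,\ k\in\V}$. A separating functional $\Lambda$ must vanish on $\V$, and it satisfies $\Lambda^+(b)<\Lambda(a)\leq\Lambda^+(a)$. This contradicts $a\lesssim b$.
\end{proof}

We can do this infinitely often, without ever revising an earlier choice.

\begin{lemma}\label{lem:pack}
Let $a_n$ and $b$ be non-negative gambles, and let $\epsilon_n$ be positive numbers with finite sum, such that
\begin{equation}\label{eq:room}
a_1+\dots+a_n+\sum_{i=1}^\infty\epsilon_i\lesssim b\quad\text{for all $n$}.
\end{equation}
Then there are gambles $u_n\geq0$ with $\sum_nu_n\leq b$ and $\tnorm{u_n-a_n}\leq\epsilon_n$.
\end{lemma}

\begin{proof}
Suppose $u_1,\dots,u_{n-1}$ have been chosen, and that $b_n:=b-\sum_{i<n}u_i$ is non-negative. Then $b_n\gtrsim b-\sum_{i<n}(a_i+\epsilon_i)\gtrsim a_n$, so Lemma~\ref{lem:fit} provides a suitable $u_n\leq b_n$.
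\end{proof}

\subsection{Exhaustions}
An \emph{exhaustion} of a non-negative gamble $a$ is a sequence of non-negative gambles that increases to $a$.

We shall need to cancel common terms in two different order relations. Call a transitive relation $\trianglelefteq$ on the non-negative gambles \emph{regular} if it includes $\leq$, is preserved by sums and by positive multiples, and satisfies $a\trianglelefteq b$ whenever $a\trianglelefteq b+\eta$ for all $\eta>0$. For a regular relation,
\begin{equation}\label{eq:cancel}
a+c\trianglelefteq b+c\quad\text{implies}\quad a\trianglelefteq b.
\end{equation}
To see this, replace the copies of $a$ by copies of $b$ one at a time to get $na+c\trianglelefteq nb+c$. Hence $a\trianglelefteq b+\norm{c}/n$ for all $n$.

\begin{lemma}\label{lem:exhaust}
Let $a$ and $b$ be non-negative gambles with $a\lesssim b$. For every exhaustion $(b_j)$ of $b$ and every $\epsilon>0$, there is an exhaustion $(a_j)$ of $a$ with $a_j\lesssim b_j+\epsilon$ for all $j$.
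\end{lemma}

\begin{proof}
Write $a\sqsubseteq b$ if the conclusion holds. This relation is clearly transitive and preserved by positive multiples. It includes $\leq$: take $a_j=\min\{a,b_j\}$. It is preserved by sums, because an exhaustion of $b+b'$ can be divided, in proportion to $b$ and $b'$, into exhaustions of $b$ and of $b'$. And since $(b_j+\eta)$ exhausts $b+\eta$, it has the last property required for regularity. Moreover, $T^t\phi\sqsubseteq\phi$ for every gamble $\phi\geq0$ and every $T$ in $\T$, because $T^t$ maps an exhaustion of $\phi$ to an exhaustion of $T^t\phi$.

Now let $a\lesssim b$ and $\eta>0$. By Eq.~\eqref{eq:natex} there are finitely many gambles $\phi_i$ and transformations $T_i$ such that $b-a+\eta\geq\sum_i(\phi_i-T_i^t\phi_i)$. After adding constants we may assume that $\phi_i\geq0$. Then
\begin{equation*}
a+\sum_i\phi_i\leq b+\eta+\sum_iT_i^t\phi_i\sqsubseteq b+\eta+\sum_i\phi_i.
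\end{equation*}
So $a\sqsubseteq b+\eta$ by~\eqref{eq:cancel}. As $\eta$ is arbitrary, $a\sqsubseteq b$.
\end{proof}

For non-negative gambles $a$ and $b$, we write $a\preceq b$ if for every $\epsilon>0$ there is an exhaustion $(a_j)$ of $a$ such that $a_j\lesssim b+\epsilon$ for all $j$.

\begin{proposition}\label{prop:order}
The following statements hold for non-negative gambles.
\begin{enumerate}[1.]
\item If $a\preceq b$ and $\epsilon>0$, there are gambles $a_n,u_n\geq0$, $n\geq1$, such that $a=\sum_na_n$, $\sum_nu_n\leq b+\epsilon$ and $\tnorm{u_n-a_n}<\epsilon2^{-n}$.
\item The relation $\preceq$ is transitive and regular.
\item $a\preceq b$ if and only if $\cnex_\T(b-a)\geq0$.
\item If $a=\sum_na_n$ and $a_1+\dots+a_n\preceq b$ for all $n$, then $a\preceq b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and let $\epsilon_n:=\epsilon2^{-n}$. For the first statement, take an exhaustion of $a$ whose terms are all $\lesssim b+\epsilon/2$. Let the $a_n$ be its increments, and apply Lemma~\ref{lem:pack} with $b+\epsilon$ and $\epsilon_n/2$.

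In the second statement only transitivity is not obvious. Let $a\preceq b\preceq c$. Take $a_n$ and $u_n$ as in the first statement and put $w_n:=u_n+\epsilon_n$, so that $a_n\lesssim w_n$ and $\sum_nw_n\leq b+2\epsilon$. Let $(b_j)$ be an exhaustion of $b$ with $b_j\lesssim c+\epsilon$. The gambles $\theta_j:=(b_j+2\epsilon)/(b+2\epsilon)$ increase to $1$, so $(\theta_jw_n)_j$ exhausts $w_n$. Lemma~\ref{lem:exhaust} gives an exhaustion $(a_{n,j})_j$ of $a_n$ with $a_{n,j}\lesssim\theta_jw_n+\epsilon_n$. The gambles $\sum_{n\leq j}a_{n,j}$ then exhaust $a$, and
\begin{equation*}
\sum_{n\leq j}a_{n,j}\lesssim\theta_j(b+2\epsilon)+\epsilon=b_j+3\epsilon\lesssim c+4\epsilon.
\end{equation*}
Hence $a\preceq c$.

We turn to the third statement. If $(a_j)$ exhausts $a$ then $b-a_j\downarrow b-a$, which proves the direct implication. Conversely, suppose that $\cnex_\T(b-a)\geq0$, and take $f_j\downarrow b-a$ with $f_j\gtrsim-\epsilon$. Let $c:=\norm{f_1}$. The gambles $b+c-f_j$ exhaust $a+c$ and are $\lesssim b+c+\epsilon$. So $a+c\preceq b+\epsilon+c$, and $a\preceq b+\epsilon$ by~\eqref{eq:cancel}. As $\epsilon$ is arbitrary, $a\preceq b$.

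For the last statement, let $s_n:=\epsilon_1+\dots+\epsilon_n$. We construct gambles $v_n\geq0$ such that
\begin{equation*}
v_1+\dots+v_n\leq b+s_n,\qquad a_n\preceq v_n+\epsilon_n,\qquad v_n\preceq a_n+\epsilon_n.
\end{equation*}
Suppose this has been done for all indices below $n$. Let $v:=\sum_{i<n}v_i$ and $r:=b+s_{n-1}-v\geq0$. Then
\begin{equation*}
a_n+v\preceq a_1+\dots+a_n+s_{n-1}\preceq b+s_{n-1}=r+v,
\end{equation*}
so $a_n\preceq r$ by~\eqref{eq:cancel}. Apply the first statement to $a_n\preceq r$ and $\epsilon_n$, and let $v_n\leq r+\epsilon_n$ be the sum of the second series it provides. The partial sums of the two series are exhaustions which show that $a_n\preceq v_n+\epsilon_n$ and $v_n\preceq a_n+\epsilon_n$. This completes the construction. Finally, choose exhaustions $(a_{n,j})_j$ of the $a_n$ with $a_{n,j}\lesssim v_n+2\epsilon_n$. The gambles $\sum_{n\leq j}a_{n,j}$ exhaust $a$ and are $\lesssim b+3\epsilon$.
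\end{proof}

\subsection{Series instead of sums}
We can now prove that $\cnex_\T$ is given by the same formula as $\lnex_\T$, with finite sums replaced by bounded series.

\begin{theorem}[Countable natural extension]\label{theo:countable}
For every gamble $f$,
\begin{equation}\label{eq:series}
\cnex_\T(f)=\sup\set{\inf\Big[f-\sum_{n=1}^\infty k_n\Big]}{k_n\in\V\text{ and }\sum_{n=1}^\infty\abs{k_n}\text{ is bounded}}.
\end{equation}
Either $\cnex_\T$ is identically $+\infty$, and no strongly invariant coherent lower prevision is countably closed; or $\cnex_\T$ is the point-wise smallest strongly invariant and countably closed coherent lower prevision, and it is continuous from above.
\end{theorem}

\begin{proof}
Suppose that $f-\sum_nk_n\geq\alpha$ for a bounded series with terms in $\V$. The gambles $f+\sum_{n>N}\abs{k_n}$ decrease to $f$ and dominate $\alpha+\sum_{n\leq N}k_n$, so $\cnex_\T(f)\geq\alpha$. Conversely, if $\cnex_\T(f)\geq\alpha$ then $(f-\alpha)^-\preceq(f-\alpha)^+$ by Proposition~\ref{prop:order}.3. Take $a_n$ and $u_n$ as in Proposition~\ref{prop:order}.1, and $k_n$ in $\V$ with $\norm{u_n-a_n-k_n}<\epsilon2^{-n}$. The series $\sum_nk_n$ is bounded, and its sum is at most $f-\alpha+2\epsilon$. This proves Eq.~\eqref{eq:series}. It follows that every strongly invariant and countably closed coherent lower prevision dominates $\cnex_\T$.

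By its definition, $\cnex_\T$ is super-additive and positively homogeneous, and dominates $\lnex_\T$. So $\cnex_\T(0)$ is either $+\infty$ or $0$. In the first case, super-additivity makes $\cnex_\T$ identically $+\infty$. In the second case $\cnex_\T(f)+\cnex_\T(-f)\leq0$, so $\cnex_\T$ is finite, coherent and strongly invariant.

It remains to prove continuity from above, which implies countable closure. Let $f_n\downarrow f$, let $\alpha:=\inf_n\cnex_\T(f_n)$, and let $c:=\norm{f_1-\alpha}$. By Proposition~\ref{prop:order}.3, the non-negative gambles $c+\alpha-f_n$ are all $\preceq c$. By Proposition~\ref{prop:order}.4, so is their increasing limit $c+\alpha-f$. Hence $\cnex_\T(f)\geq\alpha$.
\end{proof}

\section{Strong invariance and full conglomerability}\label{sec:conglomerability}
Countable closure asks a subject to accept infinitely many gambles together. Full conglomerability asks this only when at most one of them will be called in. We shall show that symmetry can remove this difference, because it allows us to move overlapping gambles apart.

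\subsection{Periodic and aperiodic monoids}
Call an event $C$ \emph{$\delta$-small} if $\unex_\T(C)<\delta$.

\begin{definition}[Aperiodicity]
The monoid $\T$ is \emph{aperiodic} if for every $\delta>0$, $\X$ is a finite union of $\delta$-small events, and \emph{periodic} otherwise. A strongly invariant coherent lower prevision $\lpr$ is \emph{aperiodic} if for every $\delta>0$ there is a finite union $Y$ of $\delta$-small events with $\upr(Y^c)<\delta$.
\end{definition}

If $\T$ is aperiodic, so is every strongly invariant $\lpr$. The next result explains the terminology. A transformation $T$ acts on the ultrafilters $\omega$ of $\A$ by $T\omega:=\set{A\in\A}{T^{-1}(A)\in\omega}$.

\begin{proposition}\label{prop:periodic}
If $\T$ is periodic, then there is a non-empty finite set of ultrafilters of $\A$ that is permuted by every $T$ in $\T$, and $\lnex_\T$ is fully conglomerable.
\end{proposition}

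\begin{proof}
For some $\delta>0$, the complements of the $\delta$-small events have the finite intersection property. So some ultrafilter $\omega_0$ contains no $\delta$-small event. By compactness, there is a $P$ in $\M_\T$ with $P(A)\geq\delta$ for all $A$ in $\omega_0$.

Give each ultrafilter $\omega$ the weight $m(\omega):=\inf_{A\in\omega}P(A)$. Finitely many distinct ultrafilters contain pairwise disjoint events, so the ultrafilters that contain an event $A$ have total weight at most $P(A)$. As $m(\omega_0)\geq\delta$, the weight therefore attains a positive maximum, and does so on a finite set $O$. The invariance of $P$ gives $m(\omega')\geq\sum_{T\omega=\omega'}m(\omega)$. Hence each $T$ maps $O$ injectively into $O$.

The average of the zero-one-valued probabilities defined by the elements of $O$ thus determines an element of $\M_\T$. Consequently at most $\abs{O}$ pairwise disjoint events can satisfy $\lnex_\T(B)>0$, and (C1) holds trivially.
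\end{proof}

\subsection{Moving gambles apart}
We first show that symmetry lets us cut an event in two almost equal halves. The difficulty is that the same cut has to work for all invariant previsions.

\begin{lemma}\label{lem:half}
If $B$ is a finite union of $\delta^2$-small events, then there is an event $A\subseteq B$ with $\tnorm{2I_A-I_B}<\delta$.
\end{lemma}

\begin{proof}
We begin with a substitute for taking the image of an event. Let $U$ and $U'$ be disjoint events, $T\in\T$ and $D:=U\cap T^{-1}(U')$. We claim that $I_D-I_{D'}\in\V$ for some event $D'\subseteq U'$. Let $G$ be the event that the sequence $x,Tx,T^2x,\dots$ visits $D\cup U'$, and that its first visit is to $D$. Put $D':=U'\cap T^{-1}(G)$. The gamble $I_G-T^tI_G$ equals $1$ on $D$, $-I_{D'}$ on $U'$, and $0$ elsewhere. This proves the claim.

Partition $B$ into $\delta^2$-small events $C_1,\dots,C_r$. Choose a countable submonoid $\Su$ such that $\gamma:=\max_i\unex_\Su(C_i)<\delta^2$, and enumerate the triples $(i,j,T)$ with $i\neq j$ and $T\in\Su$. Start with $R_0:=B$. If the $n$-th triple is $(i,j,T)$, apply the claim to $U=R_{n-1}\cap C_i$ and $U'=R_{n-1}\cap C_j$, and let $R_n:=R_{n-1}\setminus(D\cup D')$. If the triples run out, keep $R_n$ constant. Let $A_n$ be the union of the events $D$ removed in the first $n$ steps. Then $2I_{A_n}-I_B+I_{R_n}\in\V$. Since $\unex_\T\leq\unex_\Su$, it suffices by Lemma~\ref{lem:fit}.1 to show that $\unex_\Su(R_n)<\delta$ for some $n$.

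Assume this is not so. By compactness, some $P$ in $\M_\Su$ has $P(R_n)\geq\delta$ for all $n$. Let $H$ be the Hilbert space obtained from $\gambles$ and the form $\langle f,g\rangle:=P(fg)$. The $I_{R_n}$ converge in $H$ to some $\rho$ with $\langle\rho,1\rangle\geq\delta$. The maps $T^t$, $T\in\Su$, induce linear isometries of $H$. For fixed $T$ and large $n$, the points $x$ and $Tx$ can both lie in $R_n$ only if they lie in the same $C_i$. Therefore
\begin{equation}\label{eq:returns}
\langle\rho,T^t\rho\rangle\leq\sum_{i=1}^r\langle I_{C_i},T^tI_{C_i}\rangle\quad\text{for all $T$ in $\Su$}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto the common fixed vectors of these isometries, so $\Pi T^t=\Pi$. By the mean ergodic theorem of \citet{alaoglu1940}, there are convex combinations of the $T^t$ that converge to $\Pi$ on all of the vectors $\rho,I_{C_1},\dots,I_{C_r}$.\footnote{In $H^{r+1}$, the closed convex hull of an orbit has a unique element of least norm. This element is fixed, and is therefore the projection of the starting vector.} So~\eqref{eq:returns} also holds with $\Pi$ in place of $T^t$. The functional $f\mapsto\langle f,\Pi I_{C_i}\rangle$ on $\gambles$ is positive and $\Su$-invariant, and has the value $P(C_i)$ in $1$. Its value in $I_{C_i}$ is therefore at most $\gamma P(C_i)$. We arrive at the contradiction
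\begin{equation*}
\delta^2\leq\langle\rho,1\rangle^2\leq\langle\rho,\Pi\rho\rangle\leq\gamma\sum_iP(C_i)\leq\gamma.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:round}
Consider gambles $0\leq v\leq b$, and $\epsilon>0$. There is a $\delta>0$ such that every finite union $Y$ of $\delta$-small events includes an event $S$ with $\tnorm{bI_S-vI_Y}\leq\epsilon$.
\end{lemma}

\begin{proof}
Write $v=\theta b$ with $0\leq\theta\leq1$. There are a finite partition $G_1,\dots,G_m$ of $\X$, an integer $q$, and numbers $\beta_l\in[0,\norm{b}]$ and $p_l\in\{0,\dots,2^q\}$, such that on $G_l$ we have $\abs{b-\beta_l}\leq\epsilon/3$ and $\abs{v-\beta_lp_l2^{-q}}\leq\epsilon/3$. Choose $\eta>0$ with $m\norm{b}2^q\eta\leq\epsilon/3$, and let $\delta:=\eta^2$.

Lemma~\ref{lem:half} splits any event $B\subseteq Y$ into two events whose indicators are within $\eta/2$ of $I_B/2$ in the seminorm $\tnorm{\cdot}$. After $q$ rounds of splitting, $Y\cap G_l$ is partitioned into $2^q$ events whose indicators are within $\eta$ of $2^{-q}I_{Y\cap G_l}$. Let $S_l$ be the union of $p_l$ of them, and $S:=\bigcup_lS_l$. Then
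\begin{equation*}
\tnorm{bI_S-vI_Y}\leq\frac{2\epsilon}{3}+\sum_l\beta_l\tnorm{I_{S_l}-p_l2^{-q}I_{Y\cap G_l}}\leq\epsilon.\qedhere
\end{equation*}
\end{proof}

This allows us to make the gambles in Lemma~\ref{lem:pack} almost disjoint.

\begin{lemma}\label{lem:disjoint}
Let $\lpr$ be strongly invariant and aperiodic, and suppose that the assumptions of Lemma~\ref{lem:pack} hold. Then the $u_n$ can be chosen together with events $S_n$ and $N_n$, in such a way that the $S_n$ are pairwise disjoint subsets of $\{b>0\}$, $u_n$ vanishes outside $S_n\cup N_n$, and $\upr(N_n)\leq\epsilon_n$. If $\T$ is aperiodic, we can take $N_n=\emptyset$.
\end{lemma}

\begin{proof}
At step $n$ of the proof of Lemma~\ref{lem:pack}, first choose $0\leq v\leq b_n$ with $\tnorm{v-a_n}\leq\epsilon_n/2$. By aperiodicity and Lemma~\ref{lem:round}, there are events $S\subseteq Y$ with $\upr(Y^c)\leq\epsilon_n$ and $\tnorm{b_nI_S-vI_Y}\leq\epsilon_n/2$. If $\T$ is aperiodic, take $Y=\X$. Put $S_n:=S\cap\{b_n>0\}$, $N_n:=Y^c$ and $u_n:=b_nI_{S_n}+vI_{N_n}$. Then $0\leq u_n\leq b_n$ and $\tnorm{u_n-a_n}\leq\epsilon_n$. Since $b_{n+1}$ vanishes on $S_n$, all later $S_i$ are disjoint from $S_n$.
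\end{proof}

\subsection{What updating requires}
We come to the main step.\footnote{Its second part uses the familiar device of hiding unlikely events in cells of positive probability, as in the example in the Introduction and in \citet{schervish1984}.}

\begin{theorem}\label{theo:closure}
A strongly invariant and aperiodic coherent lower prevision is fully conglomerable if and only if it is countably closed.
\end{theorem}

\begin{proof}
Only the direct implication needs proof, so let $\lpr$ be fully conglomerable. Fix $0<\tau<1/3$. By Lemma~\ref{lem:round}, there are events $S\subseteq Y$ with $\upr(Y^c)\leq\tau$ and $\tnorm{I_S-2\tau I_Y}\leq\tau$. The event $W:=S\cup Y^c$ then satisfies
\begin{equation*}
\tau\lesssim I_W\qquad\text{and}\qquad\upr(W)\leq4\tau.
\end{equation*}

\emph{We first show that $\lpr$ dominates $\cnex_\T$.} It suffices to prove that $\lpr(f)\geq0$ when $\cnex_\T(f)\geq0$ and $\norm{f}\leq1$. The gambles $a:=f^-I_{W^c}$ and $b:=f^++I_W$ have disjoint supports, and satisfy $b\leq2$ and $b-a\leq f+2I_W$. By Proposition~\ref{prop:order}, $a\preceq f^+$, so $a$ has an exhaustion $(c_n)$ with $c_n\lesssim f^++\tau/4$. The events $D_n:=\{c_n\geq a-\tau/4\}$ increase to $\X$, and
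\begin{equation*}
aI_{D_n}+\tau/2\lesssim f^++\tau\lesssim b.
\end{equation*}
Let $a_n:=aI_{D_n\setminus D_{n-1}}$, with $D_0:=\emptyset$, and choose $\epsilon_n>0$ with $\sum_n\epsilon_n=\tau/10$. Lemma~\ref{lem:disjoint} applies to the gambles $a_n+4\epsilon_n$ and $b$. The resulting gambles $g_n:=u_nI_{S_n}-a_n$ have pairwise disjoint supports, and
\begin{equation*}
\lpr(g_n)\geq\lnex_\T(u_n-a_n)-2\upr(N_n)\geq3\epsilon_n-2\epsilon_n>0.
\end{equation*}
Their sum is at most $b-a$, so~\eqref{eq:fc} gives $\lpr(f+2I_W)\geq0$, whence $\lpr(f)\geq-8\tau$. As $\tau$ is arbitrary, $\lpr(f)\geq0$. In particular, $\cnex_\T$ is finite.

\emph{Next, we find numbers $\eta_n>0$ with sum $\tau/4$ such that, for any events $E_n$,}
\begin{equation}\label{eq:unions}
\upr(E_n)<\eta_n\text{ for all $n$}\quad\text{implies}\quad\upr\Big(\bigcup_nE_n\Big)\leq8\tau.
\end{equation}
In fact any positive numbers with this sum will do. Apply Lemma~\ref{lem:disjoint} to the constants $3\eta_n$, with $b=I_W$ and $\epsilon_n=\eta_n$. We get disjoint events $S_n\subseteq W$ with $I_{S_n}\geq u_n-I_{N_n}$, and therefore $\lpr(S_n)\geq\eta_n$. Let $E_n':=E_n\setminus(W\cup E_1\cup\dots\cup E_{n-1})$. If $\upr(E_n)<\eta_n$ for all $n$, then~\eqref{eq:fc} applies to the gambles $I_{S_n}-I_{E_n'}$, and shows that $\lpr(I_W-\sum_nI_{E_n'})\geq0$. So $\upr(\bigcup_nE_n')\leq\upr(W)$, and~\eqref{eq:unions} follows.

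\emph{Finally, we prove countable closure.} Let $h=\sum_nh_n$ be a bounded series with $\lpr(h_n)\geq0$, scaled so that $\sum_n\abs{h_n}\leq1/2$. Put $\epsilon_n:=\eta_n/2$. Apply Lemma~\ref{lem:disjoint} with $b=1$ to the sequence
\begin{equation*}
h_1^++4\epsilon_1,\quad h_1^-,\quad h_2^++4\epsilon_2,\quad h_2^-,\quad\dots
\end{equation*}
and the numbers $\epsilon_1,\epsilon_1,\epsilon_2,\epsilon_2,\dots$. Condition~\eqref{eq:room} holds because $1/2+6\sum_n\epsilon_n\leq1$. Write $u_n,S_n,N_n$ for the objects that correspond to $h_n^++4\epsilon_n$, and $u_n',S_n',N_n'$ for those that correspond to $h_n^-$. Then
\begin{equation*}
h_n+2\epsilon_n\lesssim u_n-u_n'\lesssim h_n+6\epsilon_n.
\end{equation*}
The gambles $g_n:=u_nI_{S_n}-u_n'I_{S_n'}$ have pairwise disjoint supports. They dominate $u_n-u_n'-I_{N_n}$, so $\lpr(g_n)\geq\epsilon_n$, and $\lpr(\sum_ng_n)\geq0$ by~\eqref{eq:fc}. With $N:=\bigcup_nN_n'$ we have $\sum_n(u_n-u_n')\geq\sum_ng_n-I_N$, so by~\eqref{eq:unions},
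\begin{equation*}
\lpr\Big(\sum_n(u_n-u_n')\Big)\geq-8\tau.
\end{equation*}
On the other hand, all terms of the bounded series $\sum_n(h_n+6\epsilon_n-u_n+u_n')$ are $\gtrsim0$. Its sum therefore has a non-negative value under the countably closed $\cnex_\T$, and hence under $\lpr$. Adding the two series, we get $\lpr(h)\geq-8\tau-6\sum_n\epsilon_n\geq-9\tau$. Now let $\tau\to0$.
\end{proof}

We can now decide, for any monoid, whether beliefs of symmetry can be updated.

\begin{theorem}[The three cases]\label{theo:alternative}
For any monoid $\T$ of measurable transformations of any measurable space, exactly one of the following statements holds.
\begin{enumerate}[1.]
\item $\T$ is periodic, and $\lnex_\T$ is the smallest strongly invariant and fully conglomerable coherent lower prevision.
\item $\T$ is aperiodic, and $\cnex_\T$ is the smallest strongly invariant and fully conglomerable coherent lower prevision.
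\item $\T$ is aperiodic, $\cnex_\T=+\infty$, and no strongly invariant coherent lower prevision is fully conglomerable.
\end{enumerate}
In the third case there are, for every $0<\epsilon<1$, an event $A$ and a countable partition of $\X$ into events $B_n$ such that
\begin{equation*}
P(A)\geq1-\epsilon,\qquad P(B_n)>0\qquad\text{and}\qquad P(A\cap B_n)\leq\epsilon P(B_n)
\end{equation*}
for all $n$ and all $P$ in $\M_\T$.
\end{theorem}

\begin{proof}
The division into cases follows from Proposition~\ref{prop:periodic} and Theorems~\ref{theo:countable} and~\ref{theo:closure}. In the third case, let $\tau:=\epsilon/3$. Lemma~\ref{lem:round} gives an event $W$ with $\tau\lesssim I_W\lesssim3\tau$. Put $A:=W^c$. As $\cnex_\T=+\infty$ we have $I_A\preceq0$, so $I_A$ has an exhaustion $(c_n)$ with $c_n\lesssim\epsilon\tau/4$. The events $D_n:=\{c_n\geq1/2\}$ increase to $A$, and $I_{D_n}\lesssim\epsilon\tau/2$.

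Let $A_n:=D_n\setminus D_{n-1}$, with $D_0:=\emptyset$, and choose $\epsilon_n>0$ with sum $\tau/6$. Apply Lemma~\ref{lem:disjoint} to the gambles $I_{A_n}/\epsilon+2\epsilon_n$ and $b=I_W$, with $N_n=\emptyset$. We get disjoint events $S_n\subseteq W$ such that $I_{S_n}\gtrsim I_{A_n}/\epsilon+\epsilon_n$. Now let $B_n:=A_n\cup S_n$, and add what is left of $W$ to $B_1$.
\end{proof}

\section{Strong invariance on all gambles}\label{sec:all}
In this section $\A$ contains all subsets of $\X$. We shall find that the second case of Theorem~\ref{theo:alternative} then never occurs. The reason is a version of Vitali's argument, so we use the Axiom of Choice freely. For $\Su\subseteq\T$, let $\mathcal{F}(\Su)$ be the collection of non-empty finite subsets of $\X$ that are permuted by every element of $\Su$.

\begin{proposition}\label{prop:all}
For every gamble $f$,
\begin{equation*}
\cnex_\T(f)=\sup_{\Su}\ \inf_{O\in\mathcal{F}(\Su)}\ \frac{1}{\abs{O}}\sum_{x\in O}f(x),
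\end{equation*}
where $\Su$ ranges over the countable submonoids of $\T$.
\end{proposition}

\begin{proof}
A series in Eq.~\eqref{eq:series} involves only countably many transformations, so we may assume that $\T$ is countable, and omit the supremum. The uniform distribution on any $O$ in $\mathcal{F}(\T)$ is invariant and countably closed, and so dominates $\cnex_\T$. For the converse inequality we may assume that $\cnex_\T$ is finite.

Write $f\approx g$ if $\cnex_\T$ is non-negative on both $f-g$ and $g-f$. This equivalence relation is preserved by linear combinations and bounded series. Call $A$ \emph{null} if $I_A\approx0$. Subsets and countable unions of null sets are null, and so are their inverse images under elements of $\T$. If $I_A$ is equivalent to the indicators of infinitely many disjoint sets, then $A$ is null. In particular, a set is null if for some $T$, each sequence $x,Tx,T^2x,\dots$ visits it at most once.

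Fix $T$, and call $x$ \emph{$T$-periodic} if $T^nx=x$ for some $n\geq1$. For each $n\geq1$, the points that first reach a $T$-periodic point after exactly $n$ steps form a null set. Divide the points that never reach one into classes, where $x$ and $z$ are in the same class if $T^ix=T^jz$ for some $i$ and $j$. After choosing one $z$ in each class, the integer $\ell(x):=j-i$ is well defined, and $\ell(Tx)=\ell(x)+1$. So the level sets of $\ell$ are null too. Hence the points that are not $T$-periodic form a null set.

Let $Y$ be the set of those $x$ for which $T'x$ is $T$-periodic for all $T$ and $T'$ in $\T$. Its complement is null. Every $T$ in $\T$ permutes $Y$, and the countable orbits $\T x$, $x\in Y$, partition $Y$ into sets that are permuted by every $T$.

Consider a bijection $\pi\colon A\to A'$ between subsets of $Y$ such that $\pi x\in\T x$ for all $x$. Partition $A$ into sets $A_T$, $T\in\T$, on which $\pi=T$. For any gamble $g$, the gambles $(g\circ\pi)I_{A_T}$ and $T^t(gI_{\pi(A_T)})$ agree on $Y$. Summing over $T$ gives
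\begin{equation}\label{eq:rearrange}
(g\circ\pi)I_A\approx gI_{A'}.
\end{equation}
Enumerate each infinite orbit, and let $W_n$ be the set of all $n$-th elements. By~\eqref{eq:rearrange}, the disjoint sets $W_n$ have equivalent indicators. So they are null, and so is the union of the infinite orbits.

Let $Y_n$ be the union of the orbits with $n$ elements, and let $\pi$ permute each of these orbits cyclically. Applying~\eqref{eq:rearrange} to the powers of $\pi$ gives $fI_{Y_n}\approx\bar fI_{Y_n}$, where $\bar f(x)$ is the average of $f$ over $\T x$. Summing over $n$, we find that $\cnex_\T(f)\geq\alpha$ for every real $\alpha$ that is a lower bound for these averages.
\end{proof}

\begin{theorem}\label{theo:all}
Let $\T$ be a monoid of transformations of a set $\X$, and consider lower previsions on all bounded functions on $\X$. The following statements are equivalent.
\begin{enumerate}[1.]
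\item Some strongly invariant coherent lower prevision is fully conglomerable.
\item $\T$ is periodic.
\item There is a number $N$ such that for every finite $\Su\subseteq\T$, some non-empty set of at most $N$ points is permuted by all elements of $\Su$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second statement implies the first by Proposition~\ref{prop:periodic}. Suppose instead that $\T$ is aperiodic. For every $N$ there is then a finite subset of $\T$, generating a monoid $\Su_N$, such that $\X$ is a finite union of sets $C$ with $\unex_{\Su_N}(C)<1/N$. Every member of $\mathcal{F}(\Su_N)$ must have more than $N$ points, so the third statement fails. The monoid $\Su$ generated by all the $\Su_N$ is countable, and $\mathcal{F}(\Su)=\emptyset$. So $\cnex_\T=+\infty$ by Proposition~\ref{prop:all}, and the first statement fails by Theorem~\ref{theo:alternative}.

It remains to derive the third statement from the second. We use that $T\omega=\omega$ implies $\set{x}{Tx=x}\in\omega$ for any ultrafilter $\omega$. This holds because the points moved by $T$ can be split into three sets, each disjoint from its image \citep{katetov1967}.

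By Proposition~\ref{prop:periodic}, $\T$ acts through a group of permutations on some finite set of ultrafilters. Let $O$ be an orbit of this action, and fix $\omega_0\in O$. For $\omega\in O$, choose $G_\omega$ and $H_\omega$ in $\T$ with $G_\omega\omega_0=\omega$ and $H_\omega\omega=\omega_0$. Given $T$ and $\omega$, let $\omega':=T\omega$. Then $H_{\omega'}TG_\omega$ fixes $\omega_0$, and $G_{\omega'}H_{\omega'}$ fixes $\omega'=TG_\omega\omega_0$. So for all $x$ in some member of $\omega_0$,
\begin{equation*}
TG_\omega x=G_{\omega'}H_{\omega'}TG_\omega x=G_{\omega'}x.
\end{equation*}
For finite $\Su$, some $x$ satisfies these equalities for all $T$ in $\Su$ and all $\omega$ in $O$. Each $T$ in $\Su$ then maps $\set{G_\omega x}{\omega\in O}$ onto itself, so we can take $N=\abs{O}$.
\end{proof}

For a finitely generated monoid the criterion is simply that there should be a non-empty finite set that the monoid permutes. It fails for the shift, and for every infinite group acting freely. It holds, with $N=1$, for the permutations of the natural numbers that move only finitely many points.

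\section{Measurable invariance and countable additivity}\label{sec:borel}
\subsection{A notion between weak and strong invariance}
The previous section suggests keeping all bounded functions in the domain of the belief model, but restricting the \emph{indifference} to measurable ones. So let $\A$ again be any $\sigma$-field for which the transformations are measurable.

\begin{definition}[Measurable invariance]
A coherent lower prevision on all bounded functions on $\X$ is \emph{measurably invariant} if it is weakly invariant and its restriction to $\gambles$ is strongly invariant.
\end{definition}

In the next result, full conglomerability refers to \emph{all} bounded functions and \emph{all} subsets of $\X$, measurable or not.\footnote{Compare the discussion of natural extensions of countably additive probabilities in \citet[Section~6.9]{walley1991}.}

\begin{proposition}\label{prop:inner}
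Let $\T$ be aperiodic. There is a measurably invariant and fully conglomerable coherent lower prevision if and only if $\cnex_\T$ is finite. The smallest one is then given by
\begin{equation*}
\lpr_*(f):=\sup\set{\cnex_\T(g)}{g\in\gambles\text{ and }g\leq f}.
\end{equation*}
\end{proposition}

\begin{proof}
By Theorem~\ref{theo:alternative}, any such lower prevision dominates $\cnex_\T$ on $\gambles$, and therefore dominates $\lpr_*$. Conversely, let $\cnex_\T$ be finite. Then $\lpr_*$ is coherent and extends $\cnex_\T$. It is weakly invariant because $g\leq f$ implies $T^tg\leq T^tf$.

Let $f$ and $B_n$ be as in (C1), for $\lpr_*$. Put $h:=\sum_n(f+\epsilon)I_{B_n}$ with $\epsilon>0$. Then $\lpr_*(hI_{B_n})>0$, so there are $g_n\leq hI_{B_n}$ in $\gambles$ with $\cnex_\T(g_n)\geq0$. Observe that $\sum_ng_n^+\leq\norm{h}$. The gambles
\begin{equation*}
\max\Big\{-\norm{h},\ \sum_{n\leq N}g_n+\sum_{n>N}g_n^+\Big\}
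\end{equation*}
have non-negative values under $\cnex_\T$, and decrease to a gamble below $h$. By continuity from above, $\lpr_*(h)\geq0$. Now let $\epsilon\to0$.
\end{proof}

\subsection{A duality theorem}
To find out when $\cnex_\T$ is finite, and what it is, we assume from now on that $(\X,\A)$ is a standard Borel space. By a \emph{measure} we mean a countably additive probability measure, which we identify with its expectation operator. Let $\M^\sigma_\T$ be the set of invariant measures.

We call $\T$ \emph{countably determined} if $\M^\sigma_\T=\M^\sigma_\Su$ for some countable submonoid $\Su$. Countable monoids have this property. So does every monoid of continuous transformations of a Polish space: the measures that are not invariant under a given $T$ form an open subset of a separable metrisable space, so countably many of these open sets have the same union as all of them.

We need a consequence of continuity from above.\footnote{\citet{delbaen2023} proves closely related representation results for functionals on bounded continuous functions. We include a proof of the version we use.}

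\begin{lemma}\label{lem:baire}
Let $\lpr$ be a coherent lower prevision that is continuous from above. For any gambles $f_0,f_1,\dots$ and any $\epsilon>0$, there is a measure $\mu$ such that $\mu(f_i)\geq\lpr(f_i)$ for all $i$, and $\mu(f_0)<\lpr(f_0)+\epsilon$.
\end{lemma}

\begin{proof}
There is a Polish topology on $\X$ that generates $\A$ and makes all the $f_i$ continuous \citep[Section~13]{kechris1995}. Embed $\X$ in a compact metrisable space $Z$ to which the $f_i$ extend continuously, by adjoining them as coordinates to an embedding in the Hilbert cube. Since $\X$ is Polish, $Z\setminus\X$ is a countable union of compact sets.

Let $K$ be the compact convex set of measures $\mu$ on $Z$ such that $\mu(g)\geq\lpr(g\vert_\X)$ for all continuous $g$ on $Z$. By the Hahn--Banach and Riesz theorems, $\min_{\mu\in K}\mu(g)=\lpr(g\vert_\X)$ for each such $g$.

Fix a compact $F\subseteq Z\setminus\X$ and $\eta>0$. The set $G:=\set{\mu\in K}{\mu(F)<\eta}$ is convex and open in $K$. We show that it is dense. Take continuous $\phi_n\downarrow I_F$, a continuous $g$, and $0<\eta'\leq\eta$. On $\X$ we have $g+\phi_n\downarrow g$, so there are $n$ and $\mu\in K$ with $\mu(g)+\mu(\phi_n)<\lpr(g\vert_\X)+\eta'$. As $\mu(g)\geq\lpr(g\vert_\X)$, it follows that $\mu\in G$, and also $\mu(g)<\lpr(g\vert_\X)+\eta'$. So $G$ has the same lower envelope as $K$ on the continuous functions, and is dense by the separation theorem.

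By Baire's theorem, the measures in $K$ that are concentrated on $\X$ are dense in $K$. One of them therefore satisfies $\mu(f_0)<\lpr(f_0)+\epsilon$.
\end{proof}

\begin{theorem}[Duality]\label{theo:duality}
Let $\T$ be a countably determined monoid of Borel transformations of a standard Borel space. Then for every Borel gamble $f$,
\begin{equation*}
\cnex_\T(f)=\inf_{\mu\in\M^\sigma_\T}\mu(f).
\end{equation*}
If $\T$ is moreover aperiodic, then there is a strongly invariant and fully conglomerable coherent lower prevision on the Borel gambles if and only if there is an invariant measure, and the smallest one is the lower envelope of the invariant measures.
\end{theorem}

\begin{proof}
Invariant measures are countably closed, so they dominate $\cnex_\T$. For the converse inequality we may assume that $\cnex_\T$ is finite. It is then continuous from above, by Theorem~\ref{theo:countable}. Apply Lemma~\ref{lem:baire} to it, with $f_0=f$, and with $f_1,f_2,\dots$ a list of the gambles $\pm(I_A-T^tI_A)$, where $A$ ranges over a countable field that generates $\A$, and $T$ over a countable submonoid that determines $\M^\sigma_\T$. The resulting measure $\mu$ vanishes on all these $f_i$, $i\geq1$. So it is invariant, and $\mu(f)<\cnex_\T(f)+\epsilon$. The last statement now follows from Theorem~\ref{theo:alternative}.
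\end{proof}

Together with Eq.~\eqref{eq:series}, this tells us that there is no invariant measure if and only if some bounded series of gambles in $\V$ produces a sure loss.

The argument has a wider scope. In Section~\ref{sec:countable}, and in the proof of the equality above, we used only that the operators $T^t$ are linear and positive, and preserve constants and bounded increasing limits. So the equality also holds for countable monoids of Markov kernels. We record what it says about the existence of a stationary distribution. In contrast with classical criteria such as that of \citet{neveu1967}, no reference measure is involved. Nor do we assume irreducibility or any form of continuity.

\begin{corollary}\label{cor:markov}
For any Markov kernel $p$ on a standard Borel space $\X$, exactly one of the following statements holds.
\begin{enumerate}[1.]
\item $p$ has a stationary probability measure.
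\item For every $\epsilon>0$, there are Borel sets $D_n\uparrow\X$ such that for all $n$,
\begin{equation*}
\limsup_{m\to\infty}\ \sup_{x\in\X}\ \frac1m\sum_{j=0}^{m-1}p^j(x,D_n)\leq\epsilon.
\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
If both held, a stationary measure would satisfy $\mu(D_n)\leq\epsilon$ for all $n$, which is impossible for $\epsilon<1$. Suppose there is no stationary measure, and let $\T$ consist of the powers of $p$. Then $\cnex_\T=+\infty$, so $1\preceq0$. Take an exhaustion $(c_n)$ of $1$ with $c_n\lesssim\epsilon/4$, and let $D_n:=\{c_n\geq1/2\}$. Then $\unex_\T(D_n)\leq\epsilon/2$. By telescoping, every element of $\V$ has the form $g-pg$, so Eq.~\eqref{eq:natex} gives a gamble $g$ with $I_{D_n}\leq\epsilon+g-pg$. The $m$-th average is therefore at most $\epsilon+2\norm{g}/m$.
\end{proof}

\subsection{A representation theorem}
For a group of permutations of a finite set, \citet[Section~9]{cooman2007} show that a strongly invariant model is a lower prevision on the orbits, combined with the uniform distribution on each orbit. We can now extend this to infinite spaces, with ergodic measures taking the place of the orbits.

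Let $\T$ be countably determined, with $\M^\sigma_\T\neq\emptyset$, and let $\Erg$ be the set of extreme points of $\M^\sigma_\T$. We use the ergodic decomposition theorem \citep{farrell1962,dynkin1978} in the following form.\footnote{For a countable monoid $\{T_1,T_2,\dots\}$, the measure $e_x$ is obtained as the limit of the Ces\`aro averages, started at $x$, of the Markov operator $\sum_k2^{-k}T_k^t$. Under any invariant measure, the point-wise ergodic theorem for this operator identifies the limit with the conditional distribution given the almost invariant events.} The set $\Erg$ is Borel in the space of measures, and there is a Borel map $e\colon\X\to\Erg$ such that $\mu=\int e_x\,\mathrm{d}\mu(x)$ for all $\mu$ in $\M^\sigma_\T$, and $\nu(\{e=\nu\})=1$ for all $\nu$ in $\Erg$. With a gamble $f$ on $\X$ we associate the gamble $\hat f$ on $\Erg$ given by $\hat f(\nu):=\nu(f)$.

\begin{theorem}[Representation]\label{theo:representation}
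Under these assumptions, a coherent lower prevision $\lpr$ on the Borel gambles on $\X$ is strongly invariant and countably closed if and only if
\begin{equation}\label{eq:representation}
\lpr(f)=\alpr(\hat f)\quad\text{for all $f$},
\end{equation}
for some countably closed coherent lower prevision $\alpr$ on the Borel gambles on $\Erg$, which is then unique. In particular, a strongly invariant and aperiodic $\lpr$ is fully conglomerable if and only if it has this form.
\end{theorem}

\begin{proof}
The map $f\mapsto\hat f$ is linear and positive, vanishes on $\V$, and preserves constants and bounded series. This proves the `if' part.

Conversely, define $\alpr(g):=\lpr(g\circ e)$, which is coherent and countably closed. The gamble $d:=f-\hat f\circ e$ has expectation zero under every invariant measure. By Theorems~\ref{theo:countable} and~\ref{theo:duality}, both $\lpr(d)$ and $\lpr(-d)$ are non-negative. Hence $\lpr(f)=\lpr(\hat f\circ e)=\alpr(\hat f)$. Uniqueness holds because $\hat f=g$ for $f=g\circ e$. The last statement follows from Theorem~\ref{theo:closure}.
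\end{proof}

\section{Uniform distributions and exchangeability}\label{sec:examples}
\subsection{Uniform distributions}
If a countably determined aperiodic monoid has just one invariant measure, then Theorem~\ref{theo:duality} leaves a subject who wants to update her beliefs of symmetry no choice at all.

\begin{example}[The circle]
Let $\T$ be generated by an irrational rotation of the circle. A short arc has many disjoint rotated copies, so $\T$ is aperiodic. Strong invariance on the Borel gambles is by itself far from decisive. If $A$ is closed and nowhere dense, finitely many of its rotated copies never cover the circle, and it follows that $\lnex_\T(A)=0$, although the Lebesgue measure of $A$ may be close to one. But Lebesgue measure is the only invariant measure. It is therefore the \emph{only} strongly invariant and fully conglomerable lower prevision on the Borel gambles. $\blacklozenge$
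\end{example}

\begin{example}[The sphere]
Let $\T$ be the rotation group of the two-dimensional sphere. Because of the Banach--Tarski paradox, strong invariance on all bounded functions incurs a sure loss even before any updating. Measurable invariance with respect to the Borel sets avoids both kinds of loss. By Proposition~\ref{prop:inner} and Theorem~\ref{theo:duality}, the smallest measurably invariant and fully conglomerable model is the inner Lebesgue integral.\footnote{On this sphere, unlike the circle, conglomerability is not needed to fix the values on Borel gambles: \citet{slutsky2026} proves that Lebesgue measure is the only rotation-invariant finitely additive Borel probability.} $\blacklozenge$
\end{example}

On a countable space, no choice of $\sigma$-field can help. If $\T$ is aperiodic, each of the countably many atoms of $\A$ has upper probability zero, so $\cnex_\T=+\infty$. Nor is there a Borel model for the translations of the real line, which are aperiodic and have no invariant measure.

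\subsection{Exchangeable sequences}
Consider an infinite sequence of random variables $X_1,X_2,\dots$ with values in a finite set. Let $\X$ be the space of their possible sequences of values, and let $\T$ consist of the permutations of finitely many coordinates. A strongly invariant lower prevision is then called \emph{exchangeable}. \citet{cooman2009} represent such a model, on the gambles that depend on finitely many coordinates, by a lower prevision on the polynomials on the simplex $\Sigma$ of probability mass functions. We obtain a representation on all Borel gambles. For $\theta\in\Sigma$, let $P_\theta$ be the measure under which the $X_n$ are independent with mass function $\theta$.

\begin{corollary}\label{cor:finetti}
Let $\lpr$ be an exchangeable coherent lower prevision on the Borel gambles such that $\upr(X_1=\dots=X_n)\to0$. Then $\lpr$ is fully conglomerable if and only if
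\begin{equation*}
\lpr(f)=\alpr\big(\theta\mapsto P_\theta(f)\big)\quad\text{for all Borel gambles $f$},
\end{equation*}
for some countably closed coherent lower prevision $\alpr$ on the Borel gambles on $\Sigma$. In that case the relative frequencies converge with lower probability one, and $\alpr$ is the lower prevision that $\lpr$ induces for their limit.
\end{corollary}

\begin{proof}
A non-constant word of length $n$ has at least $n$ different rearrangements, so $\unex_\T$ is at most $1/n$ on the event that the sequence starts with it. Hence $\lpr$ is aperiodic. By de Finetti's theorem, $\Erg$ consists of the $P_\theta$, so Theorem~\ref{theo:representation} applies. For the last sentence, apply the strong law of large numbers to each $P_\theta$.
\end{proof}

Neither assumption can be dropped from the statement about frequencies. Take a binary sequence whose relative frequencies have lower limit $1/3$ and upper limit $2/3$. Average over the permutations of its first $n$ coordinates, and let $P$ be a weak*-limit point of these averages. Then $P$ is exchangeable and $P(X_1=\dots=X_n)\leq2(2/3)^n$, but the frequencies diverge with probability one. The same $P$ shows that $\lnex_\T$ gives convergence lower probability zero. And yet $\lnex_\T$ is fully conglomerable, because the constant sequences make $\T$ periodic.

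Our last example shows that countable closure is the right condition on $\alpr$, and cannot be replaced by a form of countable additivity.

\begin{example}\label{ex:sharp}
For binary sequences, choose distinct $\theta_n$ in $[1/3,2/3]$, and let
\begin{equation*}
\alpr(g):=\tfrac12\inf_ng(\theta_n)+\tfrac12\liminf_ng(\theta_n).
\end{equation*}
Consider a bounded series with $\alpr(g_k)\geq0$, and let $c_k:=\liminf_ng_k(\theta_n)$. Then $c_k\geq0$, $\sum_kc_k<\infty$, and $g_k(\theta_n)\geq-c_k$ for all $n$. So $\alpr(\sum_kg_k)\geq-\sum_{k>m}c_k$ for all $m$, and $\alpr$ is countably closed. The corresponding $\lpr$ is exchangeable, aperiodic and fully conglomerable. But the events that the limiting frequency belongs to $\set{\theta_n}{n\geq m}$ decrease to the empty set, and all have lower probability at least $1/2$. So no measure dominates $\lpr$. $\blacklozenge$
\end{example}

\section{Conclusions}\label{sec:conclusions}
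Why can updating a shift-invariant model produce a sure loss? Because an aperiodic symmetry can be used to move gambles apart, and so turns full conglomerability into the acceptance of bounded series. A subject who is indifferent to all the exchanges that the symmetry suggests must then also accept bounded series of them. If her indifference extends to all bounded functions, some such series is bound to lose. If it extends to Borel gambles only, and the monoid is countably determined, she is safe exactly when there is an invariant measure. Her remaining uncertainty is then about which ergodic measure applies.

This also shows how much can be gained by weakening strong invariance in the way we propose. Measurable invariance gives coherent and fully conglomerable models for the circle, the sphere and exchangeable sequences. It does not give a uniform distribution on the natural or the real numbers.

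Two matters are left open. For periodic monoids we have found the smallest fully conglomerable model, and characterised the aperiodic ones, but we have not described them all. That problem contains, for the trivial monoid, the description of all fully conglomerable lower previsions. And our formula concerns the assessment of symmetry alone. When further assessments are added, Theorems~\ref{theo:closure} and~\ref{theo:representation} reduce the problem in the aperiodic Borel case to finding a countably closed extension on the ergodic measures. We do not know for which assessments this extension can be computed in a single step.

\end{document}
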